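\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Pe}{P_{\rm e}}
\newcommand{\Po}{P_{\rm o}}
\newcommand{\Ne}{\mathcal{N}_{\rm e}}

\begin{document}
\title{Inverse-square-root law for the counter-propagating edge modes of a disordered kicked quantum Hall system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A driven edge with an odd number of counter-propagating pairs of $\pi$-modes is shown to keep conducting under chiral disorder that is mirror symmetric on average. With $n$ independent hopping pulses of arbitrary strength, a nearly transparent channel survives with probability at least $c/\sqrt n$. The constant does not depend on the drive, the flux or the number of pairs, and the exponent is optimal. For one pair and weak static disorder on every bond of the half-plane, the mean transmission over a length $L$ is at least of order $L^{-1/2}$. A matching upper bound holds in an open set of parameters of the kicked quantum Hall system, which proves there a law previously seen in simulations. The lower bounds follow from isoperimetric inequalities on the space of disorder configurations.
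\end{abstract}
\maketitle

Periodic driving can produce edge states that the Chern numbers of the bands do not predict \cite{Kitagawa,Rudner}. Lababidi, Satija and Zhao found an example that escapes the winding number as well: a kicked quantum Hall lattice carries pairs of counter-propagating ``$\pi$-modes'' at quasienergy $\pi/T$ \cite{LSZ}. They saw these modes survive disorder in numerical spectra and left the reason open. The parity of the number of pairs has since been identified as a $\mathbb Z_2$ invariant, from the scattering matrix \cite{FM} and from the bulk propagator \cite{HAF}; Ref.~\cite{XZ} treats the static analog.

On disorder, the closest work is that of Fulga and Maksymenko \cite{FM}. In their simulations on-site disorder localizes the modes, while random hopping gives a mean transmission proportional to $L^{-1/2}$. They explain this through statistical topological insulators \cite{STI}, in which a symmetry of the ensemble denies the edge a definite topological number. That argument is qualitative. The exponent comes from solvable models of critical wires \cite{BMSA}, and the rigorous delocalization theorems of Ref.~\cite{PSB} need a nonzero Chern-type invariant.

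In this paper we make the argument quantitative, for the two-dimensional lattice itself. We take two ideas from earlier work: ensemble symmetry forces the edge invariant to fluctuate \cite{STI}, and this invariant changes only through a perfectly transmitted channel \cite{FHAB,TAD}. The new step is to view the conducting samples as a wall that separates two halves of the disorder space. Isoperimetry then bounds their probability from below, whatever the number of channels and the strength of the scattering.

We consider the half-plane $x\ge1$, $y\in\mathbb Z$, with
\begin{equation}
H(t)=-J_x(t)H_x-J_y(t)H_y,\quad
H_x=\sum_{\bf r}|{\bf r}+\hat x\rangle\langle{\bf r}|+h.c.,\quad
H_y=\sum_{\bf r}e^{2\pi i\alpha x}|{\bf r}+\hat y\rangle\langle{\bf r}|+h.c.,
\label{H}
\end{equation}
where $J_{x,y}$ are real, integrable, even and $T$-periodic. The kicked system, in its symmetric time frame, has the Floquet operator
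\begin{equation}
U=e^{i\theta_xH_x/2}\,e^{i\theta_yH_y}\,e^{i\theta_xH_x/2}.\label{kick}
\end{equation}
Let $\Gamma=(-1)^{x+y}=\Pe-\Po$, where $\Pe$ and $\Po$ project on the even and odd sites. Define the antiunitary mirror $(\Theta\psi)(x,y)=(-1)^{x+y}\psi^*(x,-y)$. Every drive \eqref{H} satisfies
\begin{equation}
\Gamma U\Gamma=U^\dagger,\qquad \Theta U\Theta=U.\label{sym}
\end{equation}
More generally, $U$ may be any unitary obeying \eqref{sym} that is invariant under translations in $y$ and whose blocks between rows decay faster than exponentially. We assume that $1+U(k)$, at momentum $k$ along the edge, is Fredholm for all real $k$ and invertible for some real $k$. That is, the bulk is gapped at $\pi/T$ and no edge band is flat there.

By analytic Fredholm theory \cite{GS}, $[1+U(k)]^{-1}$ is then meromorphic near the real axis, with principal parts of finite rank. Fix $\mu>0$ so small that this holds for $|{\rm Im}\,k|\le\mu$ and all poles there are real. Set
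\[
|\psi|_{y_0}=\|e^{-\mu|y-y_0|}\psi\|,\qquad
\mathcal N=\{\psi:\ U\psi=-\psi,\ |\psi|_0<\infty\},\qquad \Ne=\Pe\mathcal N .
\]
The space $\mathcal N$ of $\pi$-modes is invariant under $\Gamma$, and a translation by one row exchanges its even and odd parts. So $\dim\mathcal N=2m$, where $m=\dim\Ne$. If the edge bands cross $\pi/T$ with nonzero velocity, $m$ is the number of counter-propagating pairs.

To define transport, let $Q$ project on the sample $|y|\le\ell$, of odd length $L=2\ell+1$. Let $\Pi_\pm$ project on the absorbing leads $\pm y>\ell$, and let $\Pi=\Pi_++\Pi_-$. The Floquet scattering matrix \cite{TAD,FM} at $\pi/T$ and the transmission are
\begin{equation}
S=-\Pi U\Pi+\Pi UQ(1+QUQ)^{-1}QU\Pi,\qquad g=\|\Pi_+S\Pi_-\|^2 .\label{S}
\end{equation}
Thus $g$ is the top of the transmission spectrum, and it bounds the Landauer conductance from below. Throughout, $L\ge L_0$, where $L_0$ depends only on the clean system. We write $\epsilon=e^{-\mu L}$. Our results are the following.

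\medskip\noindent\textbf{Theorem A (clean edge).}
\emph{Apart from at most $m$ eigenvalues, the transmission spectrum is $O(\epsilon^2)$. The number $m_0$ of perfectly transmitted channels satisfies $m_0\equiv m \pmod 2$.}
\medskip

For strong disorder, we add a hopping pulse of random area $s_j$ on a bond $b_j$ at the times $\pm t_j$ of every period, for $j=1,\dots,n$. Bonds and times are arbitrary, and the $s_j$ are quenched. In the interaction picture,
\begin{equation}
U_s=(\Gamma R^\dagger\Gamma)\,U R,\qquad R=e^{is_nh_n}\cdots e^{is_1h_1},\label{pulse}
\end{equation}
where each $h_j$ is Hermitian of rank two, with nonzero eigenvalues $\pm1$.

\medskip\noindent\textbf{Theorem B (strong disorder).}
\emph{Let $m$ be odd. Let the $s_j$ be independent, each with a density on an interval of length at most $\pi$, on which the density varies by at most a factor $\kappa$. Suppose that $\Theta U_s\Theta$ has the same law as $U_s$. Then for every $g_0\in(0,1)$,
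\begin{equation}
\Prob(g\ge g_0)\ge c/\sqrt n,\qquad\text{hence}\qquad \E\,g\ge cg_0/\sqrt n,\label{main}
\end{equation}
where $c>0$ depends only on $\kappa$ and $g_0$.}
\medskip

An example is given by simultaneous, identically distributed pulses on the outermost $x$-bond of each row of the sample, for which $n=L$. Since $U_s-U$ has finite rank, the continuum due to bulk tunneling stays at $O(\epsilon^2)$ and plays no part in \eqref{main}.

For static disorder we follow Ref.~\cite{FM} and multiply the term $H_b(t)$ of \eqref{H} on every bond $b$ by $1+\lambda s_b$. The $s_b\in[-1,1]$ are independent with a common law. When $m=1$, let $\chi_1$ and $\chi_2=\Gamma\chi_1$ be the two clean Bloch $\pi$-modes, and put
\[
N_{ij}=\int_0^T\langle\chi_i(t)|H_b(t)|\chi_j(t)\rangle\,dt .
\]
We say that the bond $b$ \emph{backscatters} if ${\rm Im}\,N_{12}\ne0$.

\medskip\noindent\textbf{Theorem C (weak static disorder).}
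\emph{Consider a drive \eqref{H} with $m=1$. There is $\lambda_0>0$ such that, for $0<\lambda\le\lambda_0$,
\[
\E\,g\ge \frac{c}{1+\lambda\sqrt L}.
\]
If some bond backscatters and $s_b$ is not almost surely constant, then also $\E\,g\le C/(\lambda\sqrt L)$. The constants do not depend on $\lambda$ or $L$.}

\medskip\noindent\textbf{Theorem D (kicked system).}
\emph{Let $\alpha=-1/3$ in \eqref{kick}. For $\theta_y=\pi$ and $0<\theta_x\le\pi/3$, the assumptions on $1+U(k)$ hold and $m$ is odd. For each sufficiently small $\theta_x>0$ and all $\theta_y$ close enough to $\pi$, they hold with $m=1$; if moreover $\theta_y\ne\pi$, some bond backscatters.}
\medskip

So Theorem B applies, with no numerical input, at the point $(\pi/3,\pi)$ studied in Refs.~\cite{LSZ,FM}. The two-sided law $\E\,g\asymp L^{-1/2}$ holds at the parameters in the last clause of Theorem D. We prove the four statements in turn.

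\medskip
\textbf{(A).} Let $\mathcal H_\pm=\{\psi:e^{\mp\mu y}\psi\in\ell^2\}$. By the choice of $\mu$, the operator $1+U$ has a bounded inverse $G_\pm$ on $\mathcal H_\pm$. The difference $\Delta=G_+-G_-$ is a sum of residues, so it has finite rank. It maps $\mathcal H_+\cap\mathcal H_-$ into $\mathcal N$. Let $\vartheta$ be the indicator of $y>y_0$. For $\psi\in\mathcal N$ we have $\vartheta\psi=G_+[U,\vartheta]\psi$ and $(1-\vartheta)\psi=-G_-[U,\vartheta]\psi$, so
\begin{equation}
\psi=\Delta[U,\vartheta]\psi .\label{proj}
\end{equation}
Chiral symmetry gives $\Gamma G_\pm\Gamma=UG_\pm=1-G_\pm$. Hence $\Delta$ maps odd vectors onto $\Ne$. Also, for odd $\xi$, the vector $\psi=2G_\pm\xi$ satisfies $U\psi=-\Gamma\psi$ and $\Po\psi=\xi$.

We first check that $S$ exists. Let $\psi=Q\psi$ and $f=(1+U)\psi$. Since $\psi=G_+f$,
\[
\|\psi\|^2\le C_L\|e^{-\mu y}f\|^2\le C_L\|f\|\,\|e^{-2\mu y}f\|\le C_L'\|f\|\,\|\psi\| .
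\]
As ${\rm Re}\langle\psi,(1+U)\psi\rangle=\|f\|^2/2$, the operator $1+QUQ$ is invertible.

The relation $S\psi_{\rm in}=\psi_{\rm out}$ means that $U(\psi_Q+\psi_{\rm in})=-(\psi_Q+\psi_{\rm out})$ for a unique $\psi_Q$ in the sample. Applying $\Gamma$ to this equation shows that $\sigma=\Gamma S$ is a Hermitian unitary, whose $+1$ eigenspace is
\begin{equation}
V=\{\Pi\psi:\ \psi\in\ell^2,\ U\psi=-\Gamma\psi,\ Q\Po\psi=0\}.\label{V}
\end{equation}
Here $\psi$ is a bounded linear function of $\Pi\psi$.

Put $\Lambda=\Pi_+-\Pi_-$, $K=(\sigma\Lambda+\Lambda\sigma)/2$ and $K'=(\sigma\Lambda-\Lambda\sigma)/2$. Then $K$ commutes with $\sigma$ and $\Lambda$, while $K'$ anticommutes with both, and $K^2+K'^\dagger K'=1$. So $K'$ pairs each eigenvalue of $K$ in $(-1,1)$ on $V$ with an equal one on $V^\perp$, and likewise between the two leads. In particular, these eigenvalues have even multiplicity. With $\Pi_V$ the projection on $V$, we have $K|_V=\Pi_V\Lambda\Pi_V$ and
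\begin{equation}
g=1-{\rm dist}(0,{\rm spec}\,K)^2=\|(1-\Pi_V)\Lambda\Pi_V\|^2,\qquad
m_0=\tfrac12\dim\ker K=\dim\ker K|_V .\label{gK}
\end{equation}

For $\psi$ as in \eqref{V}, put $\xi_\pm=\Pi_\pm\Po\psi$. Then $(1+U)\psi=2(\xi_++\xi_-)$, so
\begin{equation}
\Phi(\Pi\psi)=\psi-2G_+\xi_+-2G_-\xi_-\label{Phi}
\end{equation}
defines a bounded map $\Phi:V\to\Ne$.

This map is onto. Since $\Ne$ is finite dimensional, there is an $r$ such that $\Delta$ maps the odd vectors on any $r$ consecutive rows onto $\Ne$. Given $\phi\in\Ne$, choose odd $\xi_\pm$ on the first $r$ rows of the two leads with $2\Delta\xi_\pm=\mp\phi$. Then
\begin{equation}
\psi=\phi+2G_+\xi_++2G_-\xi_-=2G_+(\xi_++\xi_-)=2G_-(\xi_++\xi_-)\label{onto}
\end{equation}
lies in $\mathcal H_+\cap\mathcal H_-\subset\ell^2$, and $\Phi(\Pi\psi)=\phi$. So $W=\ker\Phi$ has codimension $m$ in $V$.

If $\Pi\psi\in W$, then $\psi=\psi_++\psi_-$ with $\psi_\pm=2G_\pm\xi_\pm$. The vector $\psi_+$ is square summable for $y<0$ because it lies in $\mathcal H_+$, and for $y\ge0$ because it equals $\psi-\psi_-$. The same holds for $\psi_-$. Hence $W=W_++W_-$, where $W_\pm$ is the closed subspace of $W$ with $\xi_\mp=0$. The weighted bounds on $G_\pm$ give
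\begin{equation}
\|\Pi_\mp w\|\le C\epsilon\|w\|\quad(w\in W_\pm),\qquad\text{and so}\qquad\|[\Lambda,\Pi_W]\|=O(\epsilon).\label{W}
\end{equation}
With the min-max principle, this proves the first claim. It also shows that $K$ is Fredholm.

Let $P_>$ and $P_<$ be the positive and negative spectral projections of $K|_V$. By \eqref{W}, the map $w_++w_-\mapsto P_>w_++P_<w_-$ differs from the inclusion of $W$ by $O(\epsilon)$. Its range therefore has codimension $m$ in $V$. The mirror $\Theta$ preserves $V$, exchanges $W_\pm$ and reverses the sign of $K$. So $P_>W_+\subset P_>V$ and $P_<W_-\subset P_<V$ have the same codimension $m_1$, and $m=m_0+2m_1$. $\square$

\medskip
\textbf{(B).} We construct an index that splits the ensemble in half, show that it cannot switch abruptly as one pulse is varied, and apply an isoperimetric inequality.

\emph{The index.} The determinant of $(1+QU_sQ)(1+QUQ)^{-1}$ is a trigonometric polynomial in $s$ that equals $1$ at $s=0$. So $\sigma$ is defined almost surely.

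Fix all variables but $s_j$. Then $U_s$ is a trigonometric polynomial of degree at most two in $s_j$, and its nonconstant part has range in a fixed space of dimension at most four. Put $u=\tan[(s_j-\bar s_j)/2]$, where $\bar s_j$ is the midpoint of the support. By Cramer's rule, $\sigma(u)$ is an operator-valued polynomial divided by a scalar polynomial of degree at most $d$, an absolute constant. Since $\|\sigma(u)\|=1$ for real $u$, there are no poles on the real axis or at infinity. Switching on the pulses one at a time thus joins the clean $\sigma$ to almost every disordered one by a norm-continuous path.

For orthogonal projections with compact difference, let
\[
{\rm ind}(P,P')=\dim({\rm ran}P\cap\ker P')-\dim(\ker P\cap{\rm ran}P').
\]
This index is additive, is constant along norm-continuous paths, and changes sign when both projections are complemented \cite{ASS}. With $K_0$ the clean value of $K$, define
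\[
\nu={\rm ind}\big(1_{K>0},1_{K_0>0}\big)-m_0 .
\]
Along the path above, eigenvalues of $K$ cross zero with even multiplicity. So $\nu\equiv m_0 \pmod 2$, and $\nu$ is odd by Theorem A.

Replacing $U_s$ by $\Theta U_s\Theta$ replaces $K$ by $-\Theta K\Theta$. If $g<1$, so that $K$ is invertible, $\nu$ becomes
\[
{\rm ind}(1_{K<0},1_{K_0<0})-m_0=-{\rm ind}(1_{K>0},1_{K_0>0})+2m_0-m_0=-\nu .
\]
Let $\mathcal A=\{g<1,\ \nu>0\}$, $\mathcal O=\{g\ge g_0\}$ and $p=\Prob(\mathcal O)$. We may assume $p\le1/2$. Since $\nu\neq0$, symmetry of the law gives
\begin{equation}
\Prob(\mathcal A)=\tfrac12\Prob(g<1)\in[\tfrac14,\tfrac12].\label{half}
\end{equation}

\emph{One variable.} We claim that there is $\gamma=\gamma(\kappa,g_0)>0$ with the following property.

\smallskip
$(*)$ Fix all variables but one, outside a null set, and condition the remaining one on any interval $I$. If $\mathcal A$ has conditional probability in $[\frac14,\frac34]$, then $\mathcal O$ has conditional probability at least $\gamma$.
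\smallskip

The difficulty is that $\sigma(u)$ may have arbitrarily narrow resonances. We go around them in the complex plane. The density of $u$ varies by at most a factor $2\kappa$, so we can work with lengths. Rescale $I$ to length one. Then $\mathcal A$ and its complement each occupy a length at least $1/(8\kappa)$ of $I$.

Define $\delta>0$ by $g_0=1-4\delta^2$, and let $\zeta<1/4$ be chosen below. At least one of the $d+1$ ranges $(\zeta^{i+1},\zeta^i]$, $0\le i\le d$, contains $|{\rm Im}\,z_a|$ for no pole $z_a$. Call this range $(\zeta\eta,\eta]$. The maximum principle gives
\[
\|\sigma(z)\|\le\prod_a\frac{|z-z_a^*|}{|z-z_a|},
\]
where the product runs, with multiplicity, over the poles in the half-plane of $z$.

From the strip $|{\rm Im}\,z|\le\eta/2$ remove a disc of radius $2\zeta\eta$ about ${\rm Re}\,z_a$ for each pole with $|{\rm Im}\,z_a|\le\zeta\eta$. On the remainder, $|z-z_a|\ge|{\rm Im}\,z_a|/2$ for all poles, so $\|\sigma\|\le5^d$. For real $u,u'$ at distance at least $\beta$ from the discs, Cauchy's formula on this region gives
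\begin{equation}
\|\sigma(u)-\sigma(u')\|\le5^d\left(\frac{2|u-u'|}{\eta}+\frac{4d\zeta\eta}{\beta}\right).\label{cauchy}
\end{equation}

Cut $I$ into equal cells of length $w$, with $\frac1{16}\le5^dw/(\delta\eta)\le\frac18$, and put $\beta=w/(64d\kappa)$. Choose $\zeta$, depending only on $\kappa$ and $\delta$, so that $2\zeta\eta\le\beta$ and the second term of \eqref{cauchy} contributes at most $\delta/2$. Discard the points within $2\beta$ of the centers of the discs. Their total length is at most $w/(16\kappa)$. So the retained points fill at least half of every cell, and they meet both $\mathcal A$ and its complement.

Retained points in equal or adjacent cells satisfy $\|K(u)-K(u')\|\le\delta$. Suppose that ${\rm dist}(0,{\rm spec}K)>\delta$ at all retained points. Linear interpolation of $K$ between neighbors then shows that $\nu$ is the same at all of them, a contradiction. So the distance is at most $\delta$ at some retained point, and at most $2\delta$ on half of its cell. By \eqref{gK}, that half cell lies in $\mathcal O$. Since $\eta\ge\zeta^d$, this proves $(*)$.

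\emph{Isoperimetry.} We need a variant of the inequalities of Margulis and Talagrand \cite{Talagrand}, which we prove by the semigroup method \cite{Ledoux}. For $n$ independent variables, let $\E_j$ and $\Var_j$ be the mean and variance in the $j$th. Put $D_j=1-\E_j$ and $\mathcal L=\sum_jD_j$. For $|f|\le1$, let $f_\tau=e^{-\tau\mathcal L}f$. Then
\begin{equation}
\Var f=\int_0^\infty\sum_j\E[fD_jf_\tau]\,d\tau,\qquad
\sum_j\Var_jf_\tau\le\rho(\tau)^2,\qquad
\rho(\tau)=\frac{e^{-\tau}}{\sqrt{1-e^{-\tau}}},\label{semi}
\end{equation}
and $\int_0^\infty\rho\,d\tau=2$.

The identity follows by differentiating $\E[ff_\tau]$. The inequality holds pointwise. Indeed, $f_\tau(s)=\E f(Y)$, where independently each $Y_j$ equals $s_j$ with probability $e^{-\tau}$ and is otherwise drawn afresh. Let $F_j$ be $f(Y)$ averaged over all coordinates but the $j$th. Then $\Var_jf_\tau=e^{-2\tau}\Var_jF_j$ and $\Var F_j(Y_j)\ge(1-e^{-\tau})\Var_jF_j$. Finally, $\sum_j\Var F_j(Y_j)\le\Var f(Y)\le1$ by orthogonality.

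Now take $f=1_{\mathcal A}$, and make each variable uniform on $[0,1]$ by a monotone change of coordinates. Let $M_j$ be the dyadic maximal function of $|D_jf_\tau|$ in the $j$th variable. By Doob's inequality, the maximal operator has $L^2$ norm at most $2$.

On a line in direction $j$, let $\mathcal B$ be whichever of $\mathcal A$ and its complement has measure at most $1/2$. The maximal dyadic intervals $I$ in which $\mathcal B$ has density above $1/4$ are disjoint and cover almost all of $\mathcal B$. In each of them the density is at most $1/2$. By $(*)$,
\begin{equation}
|\E_j[fD_jf_\tau]|\le\int_{\mathcal B}|D_jf_\tau|\le\sum_I|I|\inf_IM_j\le\gamma^{-1}\E_j[1_{\mathcal O}M_j].\label{CZ}
\end{equation}

Split $M_j=\E_jM_j+D_jM_j$. By Doob's inequality and \eqref{semi}, $\sum_j\E_jM_j\le2\sqrt n\,\rho(\tau)$ pointwise. For the other part we use $\|D_iM_j\|_2\le2\|D_iD_jf_\tau\|_2$. For $i=j$ this is Doob's inequality. For $i\ne j$ it follows by resampling the $i$th variable and using the sublinearity of the maximal operator. The $D_j$ are commuting orthogonal projections, so
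\[
\Big\|\sum_jD_jM_j\Big\|_2^2=\sum_{i,j}\E[(D_iD_jM_j)(D_jD_iM_i)]
\le\sum_{i,j}\|D_iM_j\|_2^2\le4\|\mathcal Lf_\tau\|_2^2 .
\]
The spectrum of $\mathcal L$ is $\{0,\dots,n\}$ and $\Var f\le1/4$. Hence $2\|\mathcal Lf_\tau\|_2\le\max_{1\le i\le n}ie^{-i\tau}$, and the integral of this bound over $\tau$ is at most $2+\ln n$. Combining \eqref{half}, \eqref{semi} and \eqref{CZ} with the Cauchy--Schwarz inequality, we obtain
\[
\tfrac3{16}\gamma\le4p\sqrt n+(2+\ln n)\sqrt p .
\]
Since $(2+\ln n)^2\le6\sqrt n$, this gives $p\ge\gamma^2/(700\sqrt n)$. $\square$

\medskip
\textbf{(C).} Write $U_s$ for the Floquet operator with bond disorder. Duhamel's formula gives $\|e^{F}(U_s-U)e^{-F}\|\le C\lambda$ for every $2\mu$-Lipschitz function $F(y)$. If $s'$ and $s$ differ only on bonds that start in row $y_0$, it also gives
\begin{equation}
\|e^{\mu|y-y_0|}(U_{s'}-U_s)e^{\mu|y-y_0|}\|\le C\lambda\|s'-s\|_\infty .\label{local}
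\end{equation}
So for small $\lambda$ the inverses $G_\pm$ exist, within $O(\lambda)$ of their clean values.

By \eqref{proj}, $\Pe\Delta[U_s,\vartheta]$ is a projection onto $\Ne$. It is within $O(\lambda)$ of the clean one in the norm $|\cdot|_{y_0}$, uniformly in $y_0$ and $s$. Hence $\Ne$ is still spanned by a single mode $\phi$. In each of these norms, $\phi$ is a multiple of $\phi_0=\chi_1+\chi_2$ up to a relative error $O(\lambda)$. The modulus of $\phi_0$ has period two in $y$. Writing $a(y)=|\phi|_y$, we obtain three uniform estimates:
\begin{itemize}
\item[(i)] $a(y)/a(y')\le Ce^{C\lambda|y-y'|}$;
\item[(ii)] on the first two rows of the lead $\pm$, the norm of $\phi$ is at least $c\,a(\pm\ell)$;
\item[(iii)] $2\Delta\xi_\pm=\mp\phi$ has an odd solution on the first $r$ rows of that lead, with $\|\xi_\pm\|\le Ca(\pm\ell)$.
\end{itemize}
For (iii), apply the perturbed $\Delta$ to the clean solution and rescale. With (iii), the construction in (A) applies up to and including \eqref{W}.

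Let $v'=\Pi\psi$ with $\psi$ from \eqref{onto}, and let $v=(1-\Pi_W)v'$. Then $v$ spans $V\ominus W$ and $\Phi(v)=\phi$. By (i), $\epsilon\,a(\mp\ell)$ is exponentially small compared with $a(\pm\ell)$. The last two forms in \eqref{onto}, with (iii) and \eqref{W}, give $\|\Pi_\pm v\|\le Ca(\pm\ell)$. Evaluating \eqref{Phi} on the rows in (ii) gives $c\,a(\pm\ell)\le C\|\Pi_\pm v\|+C\epsilon\|v\|$. Thus $\|\Pi_\pm v\|\asymp a(\pm\ell)$, and \eqref{gK} and \eqref{W} yield
\begin{equation}
\sqrt g=\frac{2\|\Pi_+v\|\|\Pi_-v\|}{\|v\|^2}+O(\epsilon)\asymp e^{-|X|},\qquad X=\ln\frac{a(\ell)}{a(-\ell)}.\label{gX}
\end{equation}
The mirror $\Theta$ shows that $X$ and $-X$ have the same law.

Next change $s$ to $s'$ in row $y_0$, and mark the new inverses by primes. Both vectors
\[
\phi^\pm=\phi-\Pe G'_\pm(U_{s'}-U_s)\phi
\]
are multiples of the new mode. By \eqref{local}, $|\phi^\pm-\phi|_y\le C\lambda\|s'-s\|_\infty e^{\pm\mu(y-y_0)}a(y_0)$. With (i), this gives
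\begin{equation}
|\phi^\pm|_y/a(y)=1+O\big(\lambda\|s'-s\|_\infty e^{-\mu|y-y_0|/2}\big)\qquad\text{for }\pm(y_0-y)\ge0 .\label{ratio}
\end{equation}
To estimate the change in $X$, use $\phi^+$ if $y_0\ge\ell$ and $\phi^-$ if $y_0\le-\ell$. Otherwise split the ratio at $y_0$ and use both. The change is at most $c_{y_0}=C\lambda e^{-\mu\,{\rm dist}(y_0,[-\ell,\ell])/2}\le1$, and $\sum_yc_y^2\le C\lambda^2L$.

Apply \eqref{semi} with the rows as variables and with $f$ equal to $X$ clipped to $[-1,1]$. Infinitely many rows cause no difficulty: $\sum_yc_y<\infty$, so $X$ is a uniform limit of functions of finitely many rows with the same bounds. We have $\Var_yf\le c_y^2\,1_{|X|\le2}$ and $\E f=0$. The Cauchy--Schwarz inequality then gives
\[
1-\Prob(|X|\le2)\le\Var f\le2\Big(\sum_yc_y^2\Big)^{1/2}\Prob(|X|\le2).
\]
Together with \eqref{gX}, this is the lower bound.

For the upper bound, change a single bond $b$ in a row $|y_0|\le\ell/2$. Write $\phi^+=(1+z)\phi^-$, so that $z\phi^-=-\Pe\Delta'(U_{s'}-U_s)\phi$. In the clean system the two simple poles give
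\[
\Delta=\gamma_0\big(|\chi_1\rangle\langle\chi_1|-|\chi_2\rangle\langle\chi_2|\big),
\]
where $\gamma_0$ is real and nonzero (up to sign, it is the inverse edge velocity). The derivative of $U$ in the strength of $b$ has the matrix elements $iN_{ij}$ between the modes. Therefore
\[
z=\lambda(s_b'-s_b)\Big[-\tfrac{i}{2}\gamma_0(N_{11}-N_{22}+N_{12}-N_{21})+O(\lambda)\Big].
\]
The matrix $N$ is Hermitian. By \eqref{ratio}, the change in $X$ is $\ln|1+z|$ up to an exponentially small correction, namely
\[
\lambda(s'_b-s_b)\big[\gamma_0\,{\rm Im}N_{12}+O(\lambda)+O(e^{-\mu\ell/4})\big].
\]
If $b$ backscatters, so do its translates by even numbers of rows. Hence $X$ is monotone, with slope at least $c\lambda$ in modulus, in at least $cL$ of the variables.

We finish with the argument of Erd\H{o}s \cite{Erdos}. Generate each of these variables by drawing two independent values and tossing a fair coin to choose between them. Except with probability $e^{-cL}$, there are $n'\ge cL$ pairs whose values differ by at least $c$. Condition on everything but their coins. The outcomes for which $X$ lies in a given interval of length $c'\lambda$ form an antichain, so by Sperner's theorem their probability is at most $1/\sqrt{n'}$. Summing $e^{-2|X|}$ over such intervals gives $\E\,g\le C/(\lambda\sqrt L)$. $\square$

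\medskip
\textbf{(D).} Write $\theta=\theta_x$, and take $\theta_y=\pi$ until the last step.

\emph{Bulk gap.} The bulk Bloch matrix lies in $SU(3)$, and the three diagonal entries of the Bloch matrix of $e^{i\theta H_x}$ are equal. So
\[
\det(1+U_{\rm bulk})=2+\tfrac23{\rm Re}\,[Z(\theta,k_x)Z(\pi,k_y)],
\]
where, with $c_j=\cos(k+2\pi j/3)$ and $\sum_jc_j=0$,
\[
Z(\theta,k)=\sum_{j=1}^3e^{2i\theta c_j}=-1+4\prod_j\cos\theta c_j-4i\prod_j\sin\theta c_j .
\]
The three numbers $|c_j|$ lie one each in $[0,\frac12]$, $[\frac12,\frac{\sqrt3}2]$ and $[\frac{\sqrt3}2,1]$. Hence ${\rm Re}\,Z(\pi,k)\ge-1$ and $|{\rm Im}\,Z(\pi,k)|\le4\sin(\sqrt3\pi/2)<2$.

For $\theta\le\pi/3$ we use $\sum c_j^2=\frac32$, $\sum c_j^4=\frac98$, $|\prod c_j|\le\frac14$ and $\cos\theta c_j\ge(\cos\theta)^{c_j^2}$. They give
\[
0\le{\rm Re}\,Z(\theta,k)\le3-3\theta^2+\tfrac34\theta^4,\qquad|{\rm Im}\,Z(\theta,k)|\le\theta^3 .
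\]
So the determinant is at least $\frac23\theta^2(3-2\theta-\frac34\theta^2)>0$. On the half-line, $1+U(k)$ is a compact perturbation of the block Toeplitz operator with this invertible symbol. It is therefore Fredholm.

\emph{No flat band.} After a shift of $k$, the operator $U(k)$ is conjugate to $Ye^{i\theta H_x}$. Here $Y$ is diagonal, with $Y_x=e^{2i\theta_y\cos q_x}$ and $q_x=k+2\pi(x-1)/3$. An entry $Y_x$ equals $-1$ only when $k\in\frac\pi3\mathbb Z$, and then all entries are $\pm1$. At such $k$, let $P$ project on the columns with $Y_x=-1$. The equation $Ye^{i\theta H_x}\psi=-\psi$ is equivalent to
\begin{equation}
(1-P)\psi=-i\tan(\theta H_x/2)P\psi,\qquad\text{which is solvable iff}\quad P\tan(\theta H_x/2)P\psi=0.\label{tan}
\end{equation}
At $k=0$ these columns form the dimers $(2,3),(5,6),\dots$, so $PH_xP$ is unitary on the range of $P$. For $0<\theta\le\pi/3$,
\[
\|\tan(\theta H_x/2)-\tfrac12\tan\theta\,H_x\|\le\tan\theta-\theta<\tfrac12\tan\theta .
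\]
So \eqref{tan} has no nonzero solution, and $1+U(0)$ is invertible.

\emph{Counting.} We use two facts from Ref.~\cite{GS}. The multiplicity of a zero of $1+U(k)$ is the number of independent solutions of the form $e^{iky}$ times a polynomial in $y$. The total multiplicity inside a contour free of zeros is stable under small analytic perturbations. The zeros are $\pi$-periodic by chiral symmetry, so $m$ counts the real zeros modulo $\pi$. Nonreal zeros come in conjugate pairs, because $U(k^*)^\dagger=U(k)^{-1}$. Hence the parity of $m$ is constant for $0<\theta\le\pi/3$, and it suffices to count at small $\theta$.

Real zeros can then occur only at $k=k_*+q$, with $q$ small and $k_*\in\{0,\pi/3,2\pi/3\}$. Eliminating the columns with $Y_x(k_*)=1$ leaves
\[
-i(q\,\mathsf v+\theta PH_xP)+O(|q|^2+\theta^2).
\]
Here $\mathsf v$ is diagonal with entries $\pm\sqrt3\pi$, opposite on the two columns of a dimer. On each dimer, $(q\,\mathsf v+\theta PH_xP)^2=3\pi^2q^2+\theta^2$. So the dimer part has an inverse of order $(|q|+\theta)^{-1}$, both for small real $q$ and for complex $|q|\le\theta/10$.

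At $k_*=0$ and $2\pi/3$ there are only dimers, and hence no real zeros. At $k_*=\pi/3$ the columns are $1,(3,4),(6,7),\dots$. Eliminating the dimers leaves the scalar $i\sqrt3\pi q+O(|q|^2+\theta^2)$, whose real zeros are $O(\theta^2)$. By Rouch\'e's theorem it has exactly one zero in $|q|<\theta/10$, and this zero must be real. Thus $m=1$, and by stability the same holds for $\theta_y$ near $\pi$.

\emph{Backscattering.} Let $\psi_x$ be the profile of $\chi_1$ in the middle of the $y$-step. At that time $\chi_2=-\Gamma\chi_1$, and during the step the two modes acquire opposite phases in each column. For a $y$-bond in column $x$, integration over the step gives
\begin{equation}
N_{12}=\pm i|\psi_x|^2\tan q_x\,\sin(2\theta_y\cos q_x).\label{N}
\end{equation}
At $\theta_y=\pi$ and $k=\pi/3$, the operator $P\tan(\theta H_x/2)P$ is proportional to
\[
PH_xP+\tfrac{\theta^2}{12}PH_x^3P+O(\theta^4).
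\]
It anticommutes with $(-1)^x$, so the simple isolated zero eigenvalue of $PH_xP$ stays at zero. The mode therefore sits exactly at $k=\pi/3$. The equation in column $4$ gives $|\psi_3/\psi_1|=\theta^2/12+O(\theta^4)$. By continuity, $\psi_1$ and $\psi_3$ remain nonzero for $\theta_y$ near $\pi$.

If \eqref{N} vanished in both of these columns, we would have $2\theta_y\cos k=2\theta_y\cos(k+4\pi/3)=\pi$. Near $k=\pi/3$ this forces $k=\pi/3$ and $\theta_y=\pi$. So for $\theta_y\ne\pi$ some bond backscatters. $\square$

\medskip
A two-leg ladder shows that the exponent in Theorem B cannot be improved. It is a chiral quantum walk of the kind studied in Ref.~\cite{OK}. Put $|\pm,y\rangle=(|1,y\rangle\pm|2,y\rangle)/\sqrt2$ and $U|\pm,y\rangle=\pm|\pm,y\pm1\rangle$, with $U=1$ on the other columns. This $U$ satisfies our assumptions with $m=1$. Let $R$ rotate the two sites of each rung in the sample by a real angle $s_y$, so that $n=L$.

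For $\psi$ as in \eqref{V}, let $\varphi_\pm(y)$ be the components of $R\psi$. The eigenvalue condition gives $|\varphi_-(y)|=|\varphi_+(y-1)|$. In the sample, the sublattice condition gives $|\varphi_+(y)/\varphi_-(y)|=|\tan(\pi/4+s_y)|^{\pm1}$, with alternating signs. Only one vector of $V$ connects the two leads, and \eqref{gK} yields
\[
g={\rm sech}^2\sum_{|y|\le\ell}(-1)^y\ln|\tan(\pi/4+s_y)| .
\]
For $s_y$ uniform on $[-\pi/8,\pi/8]$, the Berry--Esseen theorem gives $\E\,g\le C/\sqrt n$, which matches \eqref{main}.

The ladder also shows why the hypotheses are there. A staggered mean of $s_y$ preserves chiral symmetry but breaks the mirror symmetry of the ensemble, and $\E\,g$ then decays exponentially. So chiral symmetry alone does not protect the modes. A rung with $s_y=\pm\pi/4$ reflects totally, so a symmetric law with atoms at these values also gives exponential decay. Thus an odd invariant and an average symmetry do not suffice either, without some regularity of the disorder.

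These results could be tested in driven waveguide arrays or optical lattices with absorbing ends. The signature is that the fraction of nearly transparent edges falls no faster than $L^{-1/2}$, however strong the pulses. Our proofs do not cover strong static bond disorder or even $L$. They also do not give the upper bound of Theorem C on the line $\theta_y=\pi$, where the amplitude \eqref{N} vanishes.

\end{document}
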